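\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\bm{m}}
\newcommand{\mh}{\bm{m}^{\mathrm{h}}}
\newcommand{\n}{\bm{\nu}}
\newcommand{\e}{\bm{e}}
\newcommand{\W}{\bm{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hp}{\tfrac{\pi}{2}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Skyrmions and Transition States for Spherical Ferromagnets]{Symmetry of Minimizing Skyrmions and Transition States for Spherical Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the micromagnetic energy of a thin spherical shell with easy-normal anisotropy of strength $\kappa$. We prove that, for every $\kappa>0$, each minimizer among fields of mapping degree zero is axisymmetric. This settles the symmetry problem for curvature-stabilized skyrmions. We also show that the lowest energy barrier for reversing a skyrmion, taken over all paths in the energy space, is attained at an axisymmetric critical point. For large $\kappa$ the minimizer is unique up to rotation and sign, and the transition state is the hemispheric saddle point found by Gustafson, Meinert and Melcher. In contrast to the planar problem, the skyrmion cannot be calibrated by a null Lagrangian once $\kappa\geq4$. We use instead the isoperimetric inequality and a Hamilton--Jacobi inequality for two geometric quantities attached to level sets.
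\end{abstract}

\maketitle

\section{Introduction and Main Results}

The magnetization of a thin spherical shell is a map $\m\colon\Sp\to\Sp$. If the easy axis is the outer unit normal $\n$, its energy is
\begin{equation}\label{eq:energy}
\E(\m)=\frac12\int_{\Sp}|\nabla\m|^2+\kappa\bigl(1-(\m\cdot\n)^2\bigr)\dd\sigma,\qquad\kappa>0 .
\end{equation}
This functional is invariant under $\m\mapsto-\m$ and under the \emph{joint rotations} $\m\mapsto T^{-1}\m(T\,\cdot)$ with $T\in SO(3)$. The fields $\pm\n$ have energy $4\pi$ and mapping degree $Q=\pm1$. Kravchuk et al.~\cite{Kra} observed that the curvature of the shell acts like a Dzyaloshinskii--Moriya interaction and stabilizes a small reversed domain on the background $\pm\n$. Such a \emph{skyrmion} belongs to the class
\[
\A=\{\m\in H^1(\Sp,\Sp):Q(\m)=0\}.
\]

Di~Fratta, Slastikov and Zarnescu~\cite{DSZ} proved that $\pm\n$ are the only global minimizers of $\E$ for $\kappa\geq4$. Melcher and Sakellaris~\cite{MS} showed that $\E$ attains its minimum on $\A$ for all $\kappa>0$. They describe the symmetry of minimizing skyrmions as a ``notoriously difficult problem''. Schroeder~\cite{Sch} constructed minimizers within the axisymmetric class and proved that they are local minimizers in $\A$ for $\kappa>24$. Gustafson, Meinert and Melcher~\cite{GMM} found axisymmetric saddle points in $\A$. Their \emph{saddle point of first type}, denoted here by $\pm\mh$, has a domain wall along the equator.

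Our main result is that symmetry holds without any restriction on $\kappa$. We write $\theta$ for the polar angle and $\e_\theta=\nabla\theta$.

\begin{theorem}\label{theo:symmetry}
Let $\kappa>0$ and let $\m$ be a minimizer of $\E$ in $\A$. Then, up to a joint rotation,
\[
\m=\cos u(\theta)\,\n-\sin u(\theta)\,\e_\theta ,
\]
where $u\colon[0,\pi]\to[0,\pi]$ is a smooth increasing diffeomorphism.
\end{theorem}

In particular, minimizers within the axisymmetric fields of degree zero are global minimizers in $\A$. Our second result concerns the role of saddle points. For a minimizer $\m_*$ in $\A$, the \emph{reversal barrier} is the mountain pass level
\[
B(\m_*)=\inf\Bigl\{\max_{0\leq\tau\leq1}\E(\m^\tau):(\tau\mapsto\m^\tau)\in C([0,1],\A),\ \m^0=\m_*,\ \m^1=-\m_*\Bigr\},
\]
where $\A$ carries the $H^1$-topology. No symmetry is imposed on the paths.

\begin{theorem}\label{theo:barrier}
Let $\kappa>0$ and let $\m_*$ be a minimizer of $\E$ in $\A$. Then $B(\m_*)$ is attained by a path that consists of joint rotations of axisymmetric fields and has its highest energy at a critical point of $\E$. Moreover, $B(\m_*)\geq\E(\mh)$.
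\end{theorem}

For strong anisotropy we can identify both the minimizer and the transition state.

\begin{theorem}\label{theo:large}
There exists $\kappa_0$ such that for all $\kappa\geq\kappa_0$ the minimizer $\m_*$ of $\E$ in $\A$ is unique up to joint rotations and sign, and $B(\m_*)=\E(\mh)$. This level satisfies
\[
4\pi\sqrt{\kappa-3}\leq B(\m_*)+2\pi^2-4\pi\leq4\pi\sqrt{\kappa+1}.
\]
\end{theorem}

\begin{remark}
For $\kappa<\kappa_0$, Theorems \ref{theo:symmetry} and \ref{theo:barrier} still hold, but we do not decide for all such $\kappa$ whether the minimizer is unique and whether $B(\m_*)=\E(\mh)$. The proofs reduce both questions to the shape of a function $\Phi$ of one variable, defined in \eqref{eq:Phi}.
\end{remark}

The closest earlier results concern chiral skyrmions in the plane. Their symmetry and uniqueness were recently proved by Duan~\cite{Duan} for the Zeeman potential, by Di~Fratta, Muratov, Simon and Slastikov~\cite{DMSS} for the easy-axis potential, and by Li~\cite{Li} for a combination of the two. All three papers write the energy density as a null Lagrangian plus a nonnegative quadratic remainder. Lemma~\ref{lemma:calibration} below is the spherical version of this identity, and it is sufficient for small $\kappa$.

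In the skyrmion regime, however, there is an obstruction. The integral of a null Lagrangian, that is, of a closed two-form on $\Sp\times\Sp$ over the graph of $\m$, is an affine function of $Q(\m)$. If it is a lower bound for $\E$, it is at most $4\pi$ at $\pm\n$ and hence at most $4\pi$ on $\A$. But $\min_\A\E>4\pi$ for $\kappa\geq4$ by~\cite{DSZ,MS}. A sharp bound must therefore be nonlinear.

We obtain such a bound from the level sets of the angle between $\m$ and $\n$. The enclosed area and the flux of the tangential direction of $\m$ through these sets trace out a planar curve $(X,Z)$. For monotone axisymmetric fields this curve runs along the unit circle. We construct a function $S$ on the circle from a field of extremals, in the classical manner~\cite{GH}, and extend it to the plane in two ways. Inside the circle the extension depends only on the area, and we use the isoperimetric inequality, as in Schwarz symmetrization~\cite{Tal}. Outside the circle the extension is homogeneous of degree one. Both extensions satisfy a Hamilton--Jacobi inequality. The result is the estimate
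\[
\E(\m)\geq4\pi+\pi\rho\,\Phi(\psi),\qquad\rho\geq1,
\]
of Proposition~\ref{prop:lower}, in which $\psi$ generalizes the polar angle of the domain wall. All three theorems rest on this estimate.

\section{Preliminaries and Notation}

\subsection{General setting}

We use the following known facts.
\begin{enumerate}
\item[(F1)] For every $\kappa>0$ the minimum of $\E$ on $\A$ is attained and is less than $8\pi$~\cite{MS}.
\item[(F2)] The degree is continuous on $H^1(\Sp,\Sp)$, so minimizers in $\A$ are critical points of $\E$. Critical points are smooth, see~\cite{Hel} and~\cite[Section 2.1]{GMM}, and hence real analytic~\cite{Mor}.
\item[(F3)] On a compact subset of $H^1(\Sp,\Sp)$, the real analytic fields $e^{\varepsilon\Delta}\m/|e^{\varepsilon\Delta}\m|$ are defined for all small $\varepsilon>0$, depend continuously on $\m$, and converge to $\m$ in $H^1$ uniformly as $\varepsilon\to0$. This is the smoothing argument of~\cite{SU}, see also~\cite{BN}, applied with the heat kernel.
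\end{enumerate}
The letter $t\in[0,\pi]$ always denotes a value of the angle between $\m$ and $\n$, and we abbreviate
\[
s=\sin t,\qquad c=\cos t,\qquad K=\kappa-1,\qquad V=Ks^2 .
\]
Dots are derivatives in $\theta$. Primes are derivatives in $t$, except on the function $\Phi$.

\subsection{Axisymmetric maps}

For a \emph{profile} $u\colon[0,\pi]\to\mathbb R$ we set $\m_u=\cos u\,\n-\sin u\,\e_\theta$. In the notation of~\cite{GMM} this is the axisymmetric map with $h=\theta-u$. We call $u$ \emph{monotone} if it is continuous and piecewise smooth with $u(0)=0$, $u(\pi)=\pi$ and $\dot u>0$. In that case $\m_u\in\A$. The reflected profile $\pi-u(\pi-\theta)$ describes a joint rotation of $-\m_u$.

Along a profile we put
\[
t=u(\theta),\qquad p=\dot u,\qquad w=\cot\theta,\qquad b_\pm=p\pm sw .
\]
The Euler--Lagrange equation for $\m_u$, see~\cite[Section 2.3]{GMM}, becomes
\begin{equation}\label{eq:ode}
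\dot p=-wp+sc\,(w^2+K)+2s^2w .
\end{equation}
Since $\dot w=-(1+w^2)$, it implies
\begin{equation}\label{eq:b}
\dot b_\pm=-(1\mp c)\,w\,b_\pm+s\,(Kc\mp1+2sw).
\end{equation}
The substitution $u=\theta v$ turns \eqref{eq:ode} into $\ddot v+3\dot v/\theta=f(\theta^2,v,\theta\dot v)$ with $f$ analytic. Thus for each $a\geq0$ there is a unique regular solution $u_a=a\theta+O(\theta^3)$. It exists on $[0,\pi)$, is jointly analytic in $(\theta,a)$, and $u_0=0$.

\begin{lemma}\label{lemma:north}
Let $a>0$. As long as $0<\theta\leq\hp$ and $u_a$ has not exceeded $\hp$, we have $b_->0$, and hence $p>0$ and $b_+>0$.
\end{lemma}

\begin{proof}
While $0<t\leq\hp$ and $w\geq0$, the last term in the equation \eqref{eq:b} for $b_-$ is positive, because $K>-1$. So $\dot b_->0$ wherever $b_-\leq0$. Since $b_-(0)=0$, this gives $b_->0$. Then $p>sw\geq0$, which keeps $t$ positive.
\end{proof}

We also need the hemispheric solution of~\cite[Proposition 3.3]{GMM}, obtained from the heat flow with a constant initial map. In our notation, for every $\kappa>0$ there is a smooth solution $u^{\mathrm h}$ of \eqref{eq:ode} with
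\begin{equation}\label{eq:wedge}
u^{\mathrm h}(\pi-\theta)=\pi-u^{\mathrm h}(\theta),\qquad0\leq u^{\mathrm h}(\theta)\leq\theta\quad\text{on }[0,\hp],
\end{equation}
such that $\mh=\m_{u^{\mathrm h}}$ has at most the energy of a constant map:
\begin{equation}\label{eq:const}
\E(\mh)\leq\tfrac{4\pi}{3}\kappa .
\end{equation}
It equals $u_a$ for some $a>0$, and it is monotone by Lemma~\ref{lemma:north}. For $\kappa\geq3$, Lemma~\ref{lemma:comparison} will show that \eqref{eq:ode} has only one smooth solution satisfying \eqref{eq:wedge}. Hence $-\mh$ is the saddle point of~\cite[Theorem 1.1]{GMM}.

\subsection{Level sets of the tilt angle}

For a smooth field $\m$ let $\Theta=\arccos(\m\cdot\n)$ and $U=\{0<\Theta<\pi\}$. On $U$ we define tangent fields $\e$ and $\W$ by
\[
\m=\cos\Theta\,\n-\sin\Theta\,\e,\qquad\W=(\dv\e)\,\e-\nabla_{\e}\e ,
\]
where $\nabla_{\e}$ is the covariant derivative. Note that $|\e|=1$.

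\begin{lemma}\label{lemma:pointwise}
On $U$ we have $\W\cdot\e=\dv\e$, $\dv\W=-1$, and
\begin{align}
|\nabla\m|^2&=|\nabla\Theta-\e|^2+|\sin\Theta\,\W-\cos\Theta\,\e|^2,\label{eq:grad}\\
\m^*\mathrm d\sigma&=(\nabla\Theta-\e)\cdot(\sin\Theta\,\W-\cos\Theta\,\e)\dd\sigma .\label{eq:jac}
\end{align}
\end{lemma}

\begin{proof}
Let $\e^\perp=\n\times\e$ and let $\omega(v)=\e^\perp\cdot\nabla_v\e$ be the connection form. Then $\dv\e=\omega(\e^\perp)$ and $\W=\omega(\e^\perp)\e-\omega(\e)\e^\perp$. Thus $(\dv\W)\dd\sigma=\mathrm d\omega=-\mathrm d\sigma$ by the Gauss equation. For a tangent vector $v$ we have $\partial_v\n=v$ and $\partial_v\e=\omega(v)\e^\perp-(\e\cdot v)\n$. Therefore
\[
-\partial_v\m=(\partial_v\Theta-\e\cdot v)(\sin\Theta\,\n+\cos\Theta\,\e)+\bigl(\sin\Theta\,\omega(v)-\cos\Theta\,\e^\perp\!\cdot v\bigr)\e^\perp .
\]
The two vectors on the right form a positive orthonormal basis of $T_{\m}\Sp$. Taking $v=\e$ and $v=\e^\perp$ gives both formulas.
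\end{proof}

Now let $\m\in\A$ be real analytic. Then $\Theta$ takes both values $0$ and $\pi$, since otherwise $\m$ would be homotopic to $\n$ or $-\n$. In particular, the level sets and the critical set of the analytic function $\m\cdot\n$ have measure zero. For regular values $t\in(0,\pi)$ we write
\[
[f]=\frac1{2\pi}\int_{\{\Theta=t\}}\frac{f}{|\nabla\Theta|}\dd\ell ,
\]
so that $\int_{\Sp}f\dd\sigma=2\pi\int_0^\pi[f]\dd t$ by the coarea formula. We define
\begin{gather*}
X(t)=[\nabla\Theta\cdot\e],\qquad Z(t)=1-\frac{|\{\Theta<t\}|}{2\pi},\\
\Lambda(t)=\bigl[|\nabla\Theta|^2+s^2|\W|^2-4s^2\,\nabla\Theta\cdot\e+V\bigr].
\end{gather*}
The function $Z$ decreases continuously from $1$ to $-1$, and $|Z|<1$ on $(0,\pi)$. By \eqref{eq:grad}, $|\nabla\Theta|$ and $\sin\Theta\,|\W|$ are bounded, so $X$ and $\Lambda$ are integrable.

\begin{lemma}\label{lemma:level}
The functions $X$ and $Z$ are locally absolutely continuous on $(0,\pi)$. For almost every $t$,
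\begin{equation}\label{eq:moments}
[1]=-Z',\qquad[\W\cdot\e]=X',\qquad[\nabla\Theta\cdot\W]=Z,\qquad\bigl[|\nabla\Theta|\bigr]\geq\sqrt{1-Z^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:ELambda}
\E(\m)=4\pi+\pi\int_0^\pi\Lambda\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the coarea formula. The divergence theorem on $\{t_1<\Theta<t_2\}$, applied to $\e$, gives the second one and the absolutely continuous extension of $X$ to critical values. Applied to $\W$, it gives $[\nabla\Theta\cdot\W]=Z+z_0$ with a constant $z_0$. The right-hand side of \eqref{eq:jac} has the density
\[
\sin\Theta\,\nabla\Theta\cdot\W+\cos\Theta-\dv(\sin\Theta\,\e),
\]
and $\sin\Theta\,\e=(\m\cdot\n)\n-\m$ is smooth on $\Sp$. Hence
\[
0=2Q(\m)=\int_0^\pi s(Z+z_0)-cZ'\dd t=2z_0 .
\]
The inequality in \eqref{eq:moments} is the isoperimetric inequality $L^2\geq A(4\pi-A)$ for the set $\{\Theta<t\}$. To obtain \eqref{eq:ELambda}, expand \eqref{eq:grad} and add
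\[
2\dv(\sin\Theta\cos\Theta\,\e)=2\cos2\Theta\,\nabla\Theta\cdot\e+2\sin\Theta\cos\Theta\,\W\cdot\e ,
\]
whose integral vanishes.
\end{proof}

Replacing $\m$ by $-\m$ turns $\Theta,\e,\W$ into $\pi-\Theta,-\e,\W$. It turns $X(t),Z(t),\Lambda(t)$ into $X(\pi-t),-Z(\pi-t),\Lambda(\pi-t)$. It is therefore enough to estimate $\Lambda$ on $(0,\hp)$.

For $\m=\m_u$, on any range of levels where $\dot u>0$, we have
\begin{equation}\label{eq:axi}
\nabla\Theta=p\,\e,\qquad\W=w\,\e,\qquad X=\sin\theta,\qquad Z=\cos\theta ,
\end{equation}
and \eqref{eq:moments} holds by inspection. Formula \eqref{eq:ELambda} holds for all monotone profiles. The first two equations in \eqref{eq:axi} characterize $\m_u$.

\begin{lemma}\label{lemma:rigidity}
Let $u$ be a smooth monotone profile, and regard its $p$ and $w$ as functions of $t$. If a real analytic $\m\in\A$ satisfies $\nabla\Theta=p(\Theta)\e$ and $\W=w(\Theta)\e$ on $U$, then $\m$ is a joint rotation of $\m_u$.
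\end{lemma}

\begin{proof}
The function $\psi=u^{-1}\circ\Theta$ satisfies $\nabla\psi=\e$ and $\W=\cot\psi\,\e$ on $U$. By \eqref{eq:grad}, the field $\cos\psi\,\n-\sin\psi\,\e$ is equal to a constant $\bm n$ on a component $U_0$ of $U$. Thus $\psi$ is the polar angle about $\bm n$ on $U_0$. Since $\psi\in\{0,\pi\}$ on $\partial U_0$, we get $U_0=\Sp\setminus\{\pm\bm n\}$. As $\Theta=u(\psi)$ and $\e=\nabla\psi$, the claim follows.
\end{proof}

\subsection{Calibration along a profile}

Let $a>0$ and consider $u_a$ on an initial interval on which $p>0$ and $0<t<\pi$. Given $\phi_0\in\mathbb R$, we define
\begin{equation}\label{eq:FG}
\begin{aligned}
\phi&=\phi_0+\int_0^\theta\frac{p^2-2s^2p-s^2w^2}{\sin\theta}\dd\theta,&\qquad F&=2\phi\sin\theta,\\
G&=p^2-s^2w^2-V+Fw,&\gamma&=\frac{2s^2w-F}{2sp}.
\end{aligned}
\end{equation}
The integrand is $O(\theta)$ at the pole. We regard all of these as functions of $\theta$ or of $t$, as convenient. Then $F=O(t)$ and $G(0)=2\phi_0$. To control $\gamma$ we use
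\[
\alpha_\pm=\frac{sp\,(1\pm\gamma)}{\sin\theta}=\frac{s\,b_\pm}{\sin\theta}\mp\phi,\qquad\alpha_+(0)=2a^2-\phi_0,\qquad\alpha_-(0)=\phi_0 .
\]

\begin{lemma}\label{lemma:calibration}
We have
\begin{gather}
F'=2p-4s^2-2s\gamma w,\qquad G'=2s\gamma,\qquad V+G=p^2+s^2w^2-2s\gamma pw,\label{eq:dual}\\
\sin\theta\,\dot\alpha_\pm=\kappa s^2c\mp(1\mp c)(b_\pm-1\mp c)^2.\label{eq:alpha}
\end{gather}
For every field satisfying \eqref{eq:moments}, and with $\xi=\nabla\Theta-p\,\e$ and $\eta=s(\W-w\,\e)$,
\begin{equation}\label{eq:cal}
\Lambda-(FX+GZ)'=\bigl[|\xi|^2+|\eta|^2-2\gamma\,\xi\cdot\eta\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Inserting $F=2s(sw-\gamma p)$ into $\dot F=Fw+2(p^2-2s^2p-s^2w^2)$ and into the definition of $G$ gives the first and third identities in \eqref{eq:dual}. By \eqref{eq:ode},
\begin{align*}
\tfrac{\mathrm d}{\mathrm d\theta}(p^2-s^2w^2-V)&=-2wp^2+4s^2wp+2s^2w(1+w^2),\\
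\tfrac{\mathrm d}{\mathrm d\theta}(Fw)&=-F+2w(p^2-2s^2p-s^2w^2).
\end{align*}
The sum is $\dot G=2s^2w-F=2s\gamma p$. Next, by \eqref{eq:b},
\begin{align*}
\sin\theta\,\dot\alpha_\pm&=(cp-sw)b_\pm+s\dot b_\pm\mp(b_+b_--2s^2p)\\
&=\mp(1\mp c)b_\pm^2\pm2s^2b_\pm+s^2(Kc\mp1),
\end{align*}
and completing the square gives \eqref{eq:alpha}. Finally, \eqref{eq:moments} yields
\[
(FX+GZ)'=\bigl[F'\,\nabla\Theta\cdot\e+F\,\W\cdot\e+G'\,\nabla\Theta\cdot\W-G\bigr].
\]
Subtracting this from $\Lambda$ and using \eqref{eq:dual} gives \eqref{eq:cal}.
\end{proof}

When integrating \eqref{eq:cal} from $t=0$, we use that $X$ is integrable, so that $tX(t)\to0$ along a sequence $t\to0$.

\section{A Sharp Lower Bound for the Energy}

Throughout this section we assume $\kappa\geq3$ and take $\phi_0=0$.

\subsection{Profiles issuing from the pole}

For $a>0$ let $\theta_a$ be the first positive $\theta$ at which $u_a=\hp$ or $b_+=0$, and let $t_a=u_a(\theta_a)$. We call the restriction of $u_a$ to $(0,\theta_a]$ the \emph{arc} with parameter $a$.

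\begin{lemma}\label{lemma:arcs}
\begin{enumerate}
\item[(i)] We have $\theta_a<\pi$. On the arc, $p>0$, $b_->0$, and $\tan(t/2)/\sin\theta$ is increasing.
\item[(ii)] If $a\geq2$, then $t_a=\hp$ and $\theta_a\leq\arcsin(2/a)$.
\item[(iii)] If $b_+(\theta_a)=0$, then $\theta_a>\hp$, and $\chi=Kc-1+2sw$ is negative at $\theta_a$.
\item[(iv)] The numbers $\theta_a$ and $t_a$ depend continuously on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:north} gives the signs for $\theta\leq\hp$. For $\theta>\hp$ the condition $b_+\geq0$ means $p\geq s|w|$, so again $p>0$ and $b_->0$. It also gives $\frac{\mathrm d}{\mathrm d\theta}\log\tan(t/2)\geq|w|$. Since $|w|$ is not integrable at $\pi$, the arc ends before $\pi$. The quotient $\tan(t/2)/\sin\theta$ starts at $a/2$ and has logarithmic derivative $b_-/s$. This proves (i) and (ii).

If $b_+(\theta_a)=0$, then $w<0$ there, and $\dot b_+=s\chi\leq0$ by \eqref{eq:b}. Moreover,
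\[
\dot\chi=-Ksp+2cpw-2s(1+w^2)<0 .
\]
If $\chi$ vanished at $\theta_a$, we would have $b_+=\dot b_+=0$ and $\ddot b_+<0$ there. This contradicts $b_+>0$ before $\theta_a$ and proves (iii). Both stopping conditions are thus met transversally, which gives (iv).
\end{proof}

\begin{lemma}\label{lemma:gamma}
On every arc we have $|\gamma|<1$. Consequently,
\begin{equation}\label{eq:bounds}
F^2<4s^2(V+G),\qquad|G|\leq2(1-c),\qquad(\kappa-3)s^2\leq V+G\leq(\kappa+1)s^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:alpha} and $\alpha_-(0)=0$ we have $\alpha_->0$, that is, $\gamma<1$. Since $\alpha_+(0)>0$, we have $\gamma>-1$ near the pole. Suppose that $\gamma=-1$ for the first time at $t_1\leq t_a$. On $(0,t_1]$ we have $|G'|\leq2s$ and
\[
V+G=(p-s\gamma w)^2+(1-\gamma^2)s^2w^2 ,
\]
so that $F'\leq2\sqrt{V+G}-4s^2$ by \eqref{eq:dual}. At $t_1$ we have $F=2sb_+\geq0$ and $V+G=b_+^2$. This contradicts Lemma~\ref{lemma:integral}. The bounds \eqref{eq:bounds} follow from $4s^2(V+G)-F^2=4s^2p^2(1-\gamma^2)$, from $|G'|\leq2s$, and from $1-c\leq s^2$.
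\end{proof}

Let $\psi_a$ be the inverse function of $u_a$ on the arc. We write $F_a,G_a$ for the functions \eqref{eq:FG} and set
\[
L_a(t,\theta)=F_a(t)\sin\theta+G_a(t)\cos\theta .
\]

\begin{lemma}\label{lemma:comparison}
If $a\neq\tilde a$ and $0<t\leq\min(t_a,t_{\tilde a})$, then
\begin{equation}\label{eq:comparison}
L_a(t,\psi_{\tilde a}(t))<L_{\tilde a}(t,\psi_{\tilde a}(t)).
\end{equation}
Distinct arcs do not meet, and $\partial_au_a>0$ on every arc.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cal} to the field with profile $u_{\tilde a}$, once with $F_a,G_a$ and once with $F_{\tilde a},G_{\tilde a}$. In the second case the right-hand side vanishes. In the first case it is nonnegative by Lemma~\ref{lemma:gamma}, and positive for small $t$. Subtracting and integrating gives \eqref{eq:comparison}. At a common point of two arcs, \eqref{eq:comparison} would also hold with the roles reversed, which is absurd.

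The conditions $p>0$ and $|\gamma|<1$ persist slightly beyond $\theta_a$, uniformly for nearby parameters. Hence these conclusions hold for slightly prolonged arcs as well. The function $\partial_au_a$ is positive near $0$ and solves a linear second order equation. It would change sign at any zero in $(0,\theta_a]$, and then nearby prolonged arcs would cross.
\end{proof}

\subsection{A Hamilton--Jacobi subsolution}

To a function $S(t,\theta)$ we associate
\begin{equation}\label{eq:FGH}
F=S\sin\theta+S_\theta\cos\theta,\qquad G=S\cos\theta-S_\theta\sin\theta,\qquad H=G-Fw=-\frac{S_\theta}{\sin\theta}.
\end{equation}
Let $D$ be the union of all arcs, viewed as curves $t\mapsto(t,\psi_a(t))$ in the strip $(0,\hp]\times(0,\pi)$.

\begin{proposition}\label{prop:S}
There is a continuous function $\bar\theta\colon(0,\hp]\to(\hp,\pi]$ such that $D$ is the part $\{\theta\leq\bar\theta(t)\}$ of the strip. There is a $C^1$ function $S$ on the strip, with $S=O(t^2)$ uniformly in $\theta$, such that
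\begin{enumerate}
\item[(a)] $V+H\geq0$, with equality for $\theta\geq\bar\theta(t)$;
\item[(b)] $S_t+4s^2\sin\theta\leq2\sqrt{(V+H)\sin^2\theta+s^2\cos^2\theta}$;
\item[(c)] $F^2<4s^2(V+G)$.
\end{enumerate}
The restriction of $S$ to $D$ is analytic and satisfies $R:=S+S_{\theta\theta}\geq0$. On the arc with parameter $a$ we have $S=L_a$, $F=F_a$, $G=G_a$, and
\begin{equation}\label{eq:St}
S_t=2\sin\theta\,(p-2s^2),\qquad V+H=p^2-s^2w^2=b_+b_- .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Definition on $D$.} We set $S=L_a$ on the arc with parameter $a$. By Lemma~\ref{lemma:comparison}, the prolonged arcs foliate a neighborhood of each point of $D$ analytically, so $S$ extends analytically to this neighborhood. By \eqref{eq:comparison}, $L_a$ touches this extension from below along its arc. Thus $S$ and $L_a$ have the same gradient there, and $R\geq0$ because $L_a+\partial_\theta^2L_a=0$. It follows that $F=F_a$ and $G=G_a$, and \eqref{eq:St} follows from \eqref{eq:FG} and \eqref{eq:dual}. Now (a) holds by Lemma~\ref{lemma:arcs}, (b) holds with equality, and (c) and $S=O(t^2)$ follow from \eqref{eq:bounds}.

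\emph{Step 2: The shape of $D$.} Suppose that an arc ends with $b_+=0$. At its end point we have $\phi=-\alpha_+<0$ and $V+G=Fw$. With $C_a=2\phi(\theta_a)<0$ we obtain
\[
L_a(t_a,\theta)+V\cos\theta=C_a\cos(\theta-\theta_a)\geq C_a\qquad\text{for all }\theta .
\]
If a second arc ended with $b_+=0$ at the same level $t_{\tilde a}=t_a$, then \eqref{eq:comparison} would give $C_{\tilde a}>C_a$, and by symmetry also $C_a>C_{\tilde a}$. Hence the continuous function $a\mapsto t_a$ is injective on the bounded open set $\{a:t_a<\hp\}$. This set is therefore empty, or it is an interval $(0,a_0)$ on which $t_a$ increases to $\hp$. In the latter case the arcs with $a\leq a_0$ all end with $b_+=0$.

Fix $t$. The function $a\mapsto\psi_a(t)$ is decreasing and tends to $0$ as $a\to\infty$. If all arcs reach the level $t$, it tends to $\pi$ as $a\to0$, because $u_a\to0$ locally uniformly on $[0,\pi)$. We then set $\bar\theta(t)=\pi$. Otherwise the arcs reaching this level are those with $a\geq a(t)$, where $t_{a(t)}=t$, and we set $\bar\theta(t)=\theta_{a(t)}$. The function $\bar\theta$ is continuous. Indeed, if $t$ decreases to $\inf_at_a>0$, then $a(t)\to0$, and $u_{a(t)}(\bar\theta(t))=t$ forces $\bar\theta(t)\to\pi$.

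\emph{Step 3: Extension beyond $D$.} Let $\tilde S=S+V\cos\theta$. Where $\bar\theta(t)<\pi$, put $C(t)=\tilde S(t,\bar\theta(t))=C_{a(t)}<0$. At $\theta=\bar\theta(t)$ we have
\[
\tilde S_\theta=-\sin\theta\,(V+H)=0,\qquad\tilde S_{\theta\theta}=R-C>0 .
\]
By the implicit function theorem $\bar\theta$ is smooth there, and $C'=\tilde S_t(t,\bar\theta)$. Hence the definition
\[
S(t,\theta)=C(t)-V\cos\theta\qquad\text{for }\theta>\bar\theta(t)
\]
gives a $C^1$ extension with $S=O(t^2)$. In this region $V+H=0$ and $\cos\theta<0$, so (b) reads
\[
C'\leq g(\theta):=(V'-2s)\cos\theta-4s^2\sin\theta .
\]
Equality holds at $\bar\theta$. Moreover, $\partial_\theta g=-2s\sin\theta\,(Kc-1+2s\cot\theta)$. The bracket is negative at $\bar\theta$ by Lemma~\ref{lemma:arcs}(iii), and it decreases in $\theta$. This proves (b). Finally, $F=C\sin\theta$ and $V+G=C\cos\theta$, so (c) reads $|C|\sin^2\theta<4s^2|\cos\theta|$. This holds at $\bar\theta>\hp$ and hence for all larger $\theta$.
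\end{proof}

\subsection{The reduced energy}

We define
\begin{equation}\label{eq:Phi}
\Phi(\psi)=S(\hp,\psi)+S(\hp,\pi-\psi),\qquad0<\psi<\pi .
\end{equation}
For a real analytic $\m\in\A$ we define $\rho(t)\geq1$ and $\psi(t)\in(0,\pi)$ by
\[
\Bigl(\max\bigl\{X,\sqrt{1-Z^2}\bigr\},\,Z\Bigr)=\rho\,(\sin\psi,\cos\psi),
\]
and we write $\rho(\m)$ and $\psi(\m)$ for the values at $t=\hp$. Note that $\rho(-\m)=\rho(\m)$ and $\psi(-\m)=\pi-\psi(\m)$.

\begin{proposition}\label{prop:lower}
Every real analytic $\m\in\A$ satisfies
\begin{equation}\label{eq:lower}
\E(\m)\geq4\pi+\pi\rho(\m)\,\Phi(\psi(\m)).
\end{equation}
If equality holds, then $X\geq\sqrt{1-Z^2}$ at $t=\hp$.
\end{proposition}

\begin{proof}
The functions $\rho$ and $\psi$ are locally absolutely continuous. We claim that, for almost every $t\in(0,\hp)$,
\begin{equation}\label{eq:HJ}
\frac{\mathrm d}{\mathrm dt}\bigl(\rho\,S(t,\psi)\bigr)\leq\Lambda-4s^2\bigl(\sqrt{1-Z^2}-X\bigr)_+ .
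\end{equation}
Here and in the rest of the proof, $S$ and the functions \eqref{eq:FGH} are evaluated at $(t,\psi(t))$.

Almost everywhere on $\{\rho=1\}$ we have $\rho'=0$, $Z=\cos\psi$ and $X\leq\sin\psi$. The left-hand side of \eqref{eq:HJ} is then $S_t+HZ'$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\bigl[|\nabla\Theta|^2\bigr][1]\geq\sin^2\psi,\qquad\bigl[|\nabla\Theta|^2\bigr]\bigl[|\W|^2\bigr]\geq\cos^2\psi .
\]
Using (a), the inequality of arithmetic and geometric means, and (b), we get
\begin{align*}
\Lambda-HZ'+4s^2X&=\bigl[|\nabla\Theta|^2\bigr]+(V+H)[1]+s^2\bigl[|\W|^2\bigr]\\
&\geq2\sqrt{(V+H)\sin^2\psi+s^2\cos^2\psi}\geq S_t+4s^2\sin\psi ,
\end{align*}
which is \eqref{eq:HJ}.

On the open set $\{\rho>1\}$ we have $(X,Z)=\rho(\sin\psi,\cos\psi)$, and the left-hand side of \eqref{eq:HJ} is $\rho S_t+FX'+GZ'$. By (c), the quadratic form
\[
N(x,z)=(V+G)x^2-Fxz+s^2z^2
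\]
is a sum of squares of two linear forms $\ell_1,\ell_2$. By \eqref{eq:moments} we have $\ell_i(X,Z)=[\nabla\Theta\cdot\ell_i(\e,\W)]$. The Cauchy--Schwarz inequality therefore gives
\begin{align*}
\Lambda-FX'-GZ'+4s^2X&=\bigl[|\nabla\Theta|^2\bigr]+\bigl[|\ell_1(\e,\W)|^2+|\ell_2(\e,\W)|^2\bigr]\\
&\geq2\sqrt{N(X,Z)}=2\rho\sqrt{(V+H)\sin^2\psi+s^2\cos^2\psi}.
\end{align*}
By (b), the last term is at least $\rho S_t+4s^2X$. This proves \eqref{eq:HJ}.

Since $\rho\leq1+|X|$ and $S=O(t^2)$, we have $\rho S\to0$ along a sequence $t\to0$. Integrating \eqref{eq:HJ} yields $\int_0^{\pi/2}\Lambda\dd t\geq\rho(\m)S(\hp,\psi(\m))$. We add the same inequality for $-\m$ and use \eqref{eq:ELambda}. In the case of equality the last term in \eqref{eq:HJ} vanishes on $(0,\hp)$, and by continuity also at $\hp$.
\end{proof}

Let $J$ be the interval of all $\psi\in(0,\pi)$ such that $\psi$ and $\pi-\psi$ are at most $\bar\theta(\hp)$. It contains $\hp$ in its interior. For $\psi\in J$ we join the arc that ends at $(\hp,\psi)$ to the reflection of the arc that ends at $(\hp,\pi-\psi)$. This gives a monotone profile, and we denote the corresponding field by $\m_\psi$. It depends continuously on $\psi$ in $H^1$, and $\m_{\pi/2}=\mh$.

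\begin{lemma}\label{lemma:Phi}
\begin{enumerate}
\item[(i)] For $\psi\in J$ we have $\E(\m_\psi)=4\pi+\pi\Phi(\psi)$ and $\Phi(\psi)\geq\Phi(\hp)\sin\psi$.
\item[(ii)] We have $\Phi'<0$ on $(0,\pi-\bar\theta(\hp)]$ and $\Phi'>0$ on $[\bar\theta(\hp),\pi)$.
\item[(iii)] If $\Phi'(\psi)=0$, then $\psi$ lies in the interior of $J$ and $\m_\psi$ is a critical point of $\E$ with smooth profile.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for the energy follows by integrating \eqref{eq:cal} along the two arcs. If $a$ is the parameter of $u^{\mathrm h}$, then \eqref{eq:comparison} gives
\[
\Phi(\psi)\geq L_a(\hp,\psi)+L_a(\hp,\pi-\psi)=2F_a(\hp)\sin\psi=\Phi(\hp)\sin\psi .
\]
By \eqref{eq:FGH} we have
\[
\Phi'(\psi)=-\sin\psi\,\bigl(H(\hp,\psi)-H(\hp,\pi-\psi)\bigr).
\]
Since $V+H=b_+b_->0$ for $\theta\leq\hp$, and $V+H=0$ for $\theta\geq\bar\theta$, this proves (ii). On $J$ the difference of the two values of $H$ equals the difference of the squared final slopes of the two arcs, by \eqref{eq:St}. If it vanishes, the joined profile solves \eqref{eq:ode} on $(0,\pi)$ and is regular at both poles.
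\end{proof}

\section{Minimizers and Transition States}

\subsection{Symmetry of minimizers. Proof of Theorem \ref{theo:symmetry}}

Let $\m$ be a minimizer in $\A$. By (F2) it is real analytic. We distinguish two cases.

\emph{Case 1: $\E(\mh)\leq4\pi$.} We apply Lemma~\ref{lemma:calibration} to $u^{\mathrm h}$ on $(0,\hp]$, with $\phi_0$ chosen such that $\phi(\hp)=0$. Then $F$ and $\gamma$ vanish at $\hp$. We integrate \eqref{eq:cal} over $(0,\hp)$ for $\m$ and for $-\m$ and add the results. The two terms $\pm GZ$ at $t=\hp$ cancel, so
\begin{equation}\label{eq:case1}
\E(\m)=4\pi-4\pi\phi_0+\pi\mathcal R(\m)+\pi\mathcal R(-\m),
\end{equation}
where $\mathcal R$ is the integral of the right-hand side of \eqref{eq:cal}. The same identity holds for $\mh$ with vanishing remainders. Hence $\phi_0\geq0$.

By \eqref{eq:alpha} we now have $\alpha_->0$ on $(0,\hp]$. Also by \eqref{eq:alpha}, $\alpha_+-\alpha_-$ is nonincreasing, and it vanishes at $\hp$. Thus $\alpha_+\geq\alpha_->0$, which means $0\leq\gamma<1$. Since $\E(\m)\leq\E(\mh)$, both remainders in \eqref{eq:case1} vanish. Therefore $\nabla\Theta=p(\Theta)\e$ and $\W=w(\Theta)\e$ almost everywhere in $U$, and by continuity everywhere in $U$. By Lemma~\ref{lemma:rigidity}, $\m$ is a joint rotation of $\mh$.

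\emph{Case 2: $\E(\mh)>4\pi$.} By \eqref{eq:const} we have $\kappa>3$, and $\Phi(\hp)>0$. Lemma~\ref{lemma:Phi} shows that $\Phi>0$ on $(0,\pi)$, and that every value of $\Phi$ is at least as large as one taken on $J$. Together with Proposition~\ref{prop:lower} this gives
\[
4\pi+\pi\inf\Phi\geq\E(\m)\geq4\pi+\pi\rho(\m)\Phi(\psi(\m))\geq4\pi+\pi\inf\Phi .
\]
So $\psi_*=\psi(\m)$ minimizes $\Phi$, we have $\rho(\m)=1$, and equality holds in \eqref{eq:lower}. Consequently,
\[
(X,Z)(\hp)=(\sin\psi_*,\cos\psi_*).
\]
By Lemma~\ref{lemma:Phi}(iii), the field $\m_{\psi_*}$ has a smooth monotone profile. We integrate \eqref{eq:cal} for $\m$ along the arc ending at $(\hp,\psi_*)$, and for $-\m$ along the arc ending at $(\hp,\pi-\psi_*)$. The boundary terms add up to $\Phi(\psi_*)$, which equals $\int_0^\pi\Lambda\dd t$. Hence both remainders vanish. Since $|\gamma|<1$ by Lemma~\ref{lemma:gamma}, we conclude as in Case 1 that $\m$ is a joint rotation of $\m_{\psi_*}$. \qed

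\subsection{The reversal barrier. Proof of Theorem \ref{theo:barrier}}

In Case 1 the fields $\m_*$ and $-\m_*$ are joint rotations of $\mh$, and a path of rotations proves the theorem. In Case 2 we may assume that $\m_*=\m_{\psi_*}$ with $\psi_*\leq\hp$. We show that
\begin{equation}\label{eq:barrier}
B(\m_*)=4\pi+\pi\max_{[\psi_*,\pi-\psi_*]}\Phi .
\end{equation}
The fields $\m_\psi$ with $\psi_*\leq\psi\leq\pi-\psi_*$ connect $\m_*$ to a joint rotation of $-\m_*$. Continuing by rotations, we obtain an admissible path whose highest energy is the right-hand side of \eqref{eq:barrier}. Both end points of the interval minimize $\Phi$, so the maximum is attained at a zero of $\Phi'$. By Lemma~\ref{lemma:Phi}(iii), this corresponds to a critical point of $\E$.

For the lower bound we may assume $\psi_*<\hp$. We first note that $\psi(\m)$ is $H^1$-continuous on the real analytic fields in $\A$. Indeed, by the divergence theorem,
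\[
X(\hp)=\frac1{2\pi}\int_{\{\m\cdot\n>0\}}\dv\bigl((\m\cdot\n)\n-\m\bigr)\dd\sigma,\qquad Z(\hp)=1-\frac{|\{\m\cdot\n>0\}|}{2\pi},
\]
and $\{\m\cdot\n=0\}$ has measure zero.

Now let $\m^\tau$ be any admissible path and let $\m^{\tau,\varepsilon}\in\A$ be its smoothing from (F3). As $\varepsilon\to0$ we have $\psi(\m^{0,\varepsilon})\to\psi_*$ and $\psi(\m^{1,\varepsilon})\to\pi-\psi_*$. Fix $\psi\in(\psi_*,\pi-\psi_*)$. For small $\varepsilon$, the intermediate value theorem gives $\tau$ with $\psi(\m^{\tau,\varepsilon})=\psi$. Since $\Phi>0$, Proposition~\ref{prop:lower} yields $\E(\m^{\tau,\varepsilon})\geq4\pi+\pi\Phi(\psi)$. Letting $\varepsilon\to0$ proves \eqref{eq:barrier}, and in particular $B(\m_*)\geq\E(\mh)$. \qed

\subsection{Strong anisotropy. Proof of Theorem \ref{theo:large}}

We show that, for large $\kappa$, the function $\Phi$ has exactly one critical point in $(0,\hp)$. On the line $\theta=\hp$ we have $p^2=V+G$. Integrating \eqref{eq:St} along this line and using \eqref{eq:bounds}, we find
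\begin{equation}\label{eq:Phih}
4\sqrt{\kappa-3}-2\pi\leq\Phi(\hp)\leq4\sqrt{\kappa+1}-2\pi .
\end{equation}
In particular, large values of $\kappa$ belong to Case 2. From \eqref{eq:FGH} we get $F_\theta=R\cos\theta$ and $G_\theta=-R\sin\theta$. For $\psi<\hp$ in $J$ we also get
\begin{equation}\label{eq:crit}
\Phi\cos\psi-\Phi'\sin\psi=G(\hp,\psi)-G(\hp,\pi-\psi)=\int_\psi^{\pi-\psi}R(\hp,\theta)\sin\theta\dd\theta .
\end{equation}
We therefore need estimates for $R$. We regard $p$ as a function of $(t,w)$ on $D$.

\begin{lemma}\label{lemma:riccati}
Along each arc we have $R\to0$ as $\theta\to0$, and
\begin{equation}\label{eq:riccati}
p_w=s\gamma+\frac{R\sin\theta}{2p},\qquad\dot R=\frac{2(s^2-p_w^2)}{\sin^3\theta}.
\end{equation}
\end{lemma}

\begin{proof}
We differentiate $p^2=V+s^2w^2+G-Fw$ twice, using $\partial_w=-\sin^2\theta\,\partial_\theta$:
\[
2pp_w=2s^2w-F+R\sin\theta,\qquad2p_w^2+2pp_{ww}=2s^2-R_\theta\sin^3\theta .
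\]
The first equation is the formula for $p_w$. By \eqref{eq:St},
\[
R_t=2(\partial_\theta^2+1)(p\sin\theta)=2p_{ww}/\sin^3\theta ,
\]
so the second equation gives the formula for $\dot R=pR_t+R_\theta$. Finally, with $v=\partial_au_a=\theta+O(\theta^3)$ we have $p_w=\sin^2\theta\,(p\dot v/v-\dot p)$. Thus $p_w$ and $s\gamma$ are both $a\theta+O(\theta^3)$, and $R=O(\theta^2)$.
\end{proof}

We will also use that, by \eqref{eq:dual} and $|\gamma|<1$,
\begin{equation}\label{eq:triangle}
\bigl|\,p-\sqrt{V+G}\,\bigr|\leq s|w| .
\end{equation}

\begin{lemma}\label{lemma:equator}
If $\kappa\to\infty$ and $\psi\to\hp$ along a sequence, with $(\hp,\psi)\in D$, then $R(\hp,\psi)=o(\sqrt\kappa)$.
\end{lemma}

\begin{proof}
Consider the arc ending at $(\hp,\psi)$. By Lemma~\ref{lemma:arcs}(i),
\[
\frac{s}{\sin\theta}\leq\frac{2\tan(t/2)}{\sin\theta}\leq\frac2{\sin\psi}.
\]
Hence $p\geq\sqrt{\kappa-3}\,s-O(1)$ by \eqref{eq:triangle} and \eqref{eq:bounds}. Fix $t_0\in(0,\hp)$. It follows that the arc passes the level $t_0$ at an angle $\theta_0$ that tends to $\hp$.

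If $R\geq4ps/\sin\theta$, then $p_w>s$ and $\dot R<0$ by \eqref{eq:riccati}. Since $R$ starts at $0$, and $p\leq(\sqrt{\kappa+1}+1)s/\sin\theta$ by \eqref{eq:triangle}, we get
\[
R(t_0,\theta_0)\leq\sup_{t\leq t_0}\frac{4ps}{\sin\theta}\leq16\bigl(\sqrt{\kappa+1}+1\bigr)\frac{\tan^2(t_0/2)}{\sin^2\theta_0}.
\]
On the rest of the arc, $\dot R\leq2/\sin^3\theta$, so $R$ increases by at most $o(1)$. As $t_0$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lemma:pole}
If $\psi\leq\frac\pi3$ and $\sqrt{\kappa+1}\tan\psi\leq\frac32$, then $R(\hp,\psi)\geq\kappa/100$.
\end{lemma}

\begin{proof}
On the arc ending at $(\hp,\psi)$ we have $\sqrt{V+G}\leq\frac32sw$ by \eqref{eq:bounds}. With $b_->0$ and \eqref{eq:triangle} this gives $sw<p\leq\frac52sw$, and hence $\frac12s\leq p\sin\theta\leq\frac52s$. From $2s(sw-\gamma p)=F\leq2s\sqrt{V+G}$ we get $\gamma\geq-\frac12$. By \eqref{eq:alpha},
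\[
\alpha_-\geq\kappa\int_0^t\frac{s^2c}{p\sin\theta}\dd t\geq\frac{\kappa s^2}{5},\qquad\text{so that}\qquad1-\gamma=\frac{\alpha_-\sin\theta}{sp}\geq\frac{2\kappa}{25}\sin^2\theta .
\]
At any point where $R\leq\kappa s^2/100$, the first identity in \eqref{eq:riccati} and $R\geq0$ now yield
\[
s-p_w\geq\tfrac7{100}\kappa s\sin^2\theta,\qquad s+p_w\geq\tfrac12s .
\]
At such a point the derivative along the arc satisfies
\[
\frac{\mathrm dR}{\mathrm dt}=\frac{\dot R}{p}\geq\frac{28}{1000}\kappa s>\Bigl(\frac{\kappa s^2}{100}\Bigr)'.
\]
Since $R-\kappa s^2/100$ tends to $0$ at the pole, it never becomes negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:large}]
Let $\psi\in(0,\hp)$ be a critical point of $\Phi$. It lies in the interior of $J$. By \eqref{eq:crit} and $|G|\leq2$ we have $\Phi(\psi)\cos\psi\leq4$. Lemma~\ref{lemma:Phi}(i) and \eqref{eq:Phih} then give
\begin{equation}\label{eq:dichotomy}
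\sin\psi\cos\psi\leq\frac4{\Phi(\hp)}=\frac{1+o(1)}{\sqrt\kappa}\qquad\text{as }\kappa\to\infty .
\end{equation}
Suppose that such critical points tend to $\hp$ along a sequence $\kappa\to\infty$. Then \eqref{eq:crit} and Lemma~\ref{lemma:equator} give
\[
\Phi(\psi)\leq2\max_{[\psi,\pi-\psi]}R(\hp,\cdot)=o(\sqrt\kappa),
\]
in contradiction to Lemma~\ref{lemma:Phi}(i) and \eqref{eq:Phih}. By \eqref{eq:dichotomy}, every critical point in $(0,\hp)$ therefore satisfies the assumptions of Lemma~\ref{lemma:pole} once $\kappa$ is large. It also satisfies $\Phi(\psi)\leq8$, and thus
\[
\Phi''(\psi)=R(\hp,\psi)+R(\hp,\pi-\psi)-\Phi(\psi)\geq\frac{\kappa}{100}-8>0 .
\]
All critical points in $(0,\hp)$ are strict local minima, so there is at most one.

By the proof of Theorem~\ref{theo:symmetry}, $\Phi$ attains its minimum, and by (F1) this minimum is less than $4$. By \eqref{eq:Phih} it is not attained at $\hp$. Hence $\Phi$ has exactly two minimum points $\psi_*<\hp$ and $\pi-\psi_*$, and it increases on $[\psi_*,\hp]$. The minimizers of $\E$ in $\A$ are thus the joint rotations of $\pm\m_{\psi_*}$. Formula \eqref{eq:barrier} gives $B(\m_*)=4\pi+\pi\Phi(\hp)=\E(\mh)$, and the stated bounds follow from \eqref{eq:Phih}.
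\end{proof}

\appendix

\section{An integral inequality}

The following estimate was used in Lemma~\ref{lemma:gamma}. It is the place where the assumption $\kappa\geq3$ matters.

\begin{lemma}\label{lemma:integral}
Let $K\geq2$ and $0<t_1\leq\hp$. Suppose that $F,G\in C([0,t_1])\cap C^1((0,t_1])$ vanish at $0$ and satisfy
\[
V+G\geq0,\qquad|G'|\leq2s,\qquad F'\leq2\sqrt{V+G}-4s^2 .
\]
Then $F<2s\sqrt{V+G}$ at $t_1$.
\end{lemma}

\begin{proof}
We mark values at $t_1$ by the index $1$ and set $\lambda=\sqrt{V_1+G_1}/s_1$. Since $G_1\geq-2(1-c_1)$,
\[
\lambda^2\geq2-\frac{2}{1+c_1}=\frac{2c_1}{1+c_1}.
\]
On $[0,t_1]$ we have $G\leq2(1-c)$ and $G-G_1\leq2(c-c_1)$. With $\mu=s^2/s_1^2\in[0,1]$ it follows that
\begin{align*}
V+G-\lambda^2s^2&=(1-\mu)G+\mu(G-G_1)\\
&\leq\frac{2(c-c_1)(1-c)(1+2c+c_1)}{s_1^2}\leq\frac{4(c-c_1)s^2}{s_1^2}.
\end{align*}
Therefore $\sqrt{V+G}\leq\lambda s+2s\sqrt{c-c_1}/s_1$, and
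\[
\int_0^{t_1}\sqrt{V+G}\dd t\leq(1-c_1)\Bigl(\lambda+\frac4{3\sqrt{1+c_1}}\Bigr).
\]
On the other hand,
\[
2\int_0^{t_1}s^2\dd t=2\int_{c_1}^1\sqrt{1+c}\,\sqrt{1-c}\dd c>\frac43s_1(1-c_1).
\]
Combining these estimates and using $(1+c_1)\sqrt{1-c_1}\geq1-c_1^2$, we arrive at
\begin{align*}
\frac{F_1}2-\lambda s_1^2&<\frac{1-c_1}{\sqrt{1+c_1}}\Bigl(\frac43\bigl(1-(1+c_1)\sqrt{1-c_1}\bigr)-\lambda c_1\sqrt{1+c_1}\Bigr)\\
&\leq\frac{1-c_1}{\sqrt{1+c_1}}\Bigl(\frac43c_1^2-\sqrt2\,c_1^{3/2}\Bigr)\leq0 .\qedhere
\end{align*}
\end{proof}

\end{document}
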